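\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{marginnote,hyperref}

\newcommand{\aside}[1]{\marginnote{\scriptsize{#1}}[0cm]}
\newcommand\Emph[1]{\emph{#1}\aside{#1}}
\def\vph{\varphi}
\def\Hy{\mathcal{H}}
\def\chipcf{\chi_{\textrm{pcf}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{theorem}[lem]{Theorem}

\begin{document}
\title{A Short Proof for Proper Conflict-free List-coloring of\\
Graphs with Large Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{proper conflict-free} coloring of a graph, adjacent vertices get
distinct colors and each nonempty open neighborhood contains some color exactly
once. Cranston and Liu showed that if an $n$-vertex graph has large maximum
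degree $\Delta$, and $0.6550826\Delta\le\beta\le\Delta$, then it has at least
$\beta^n$ such colorings from any lists of size at least
$\Delta+\beta+\sqrt{\Delta}$. Their proof combines Rosenfeld counting with a
long analysis of 2-associated Stirling numbers. We replace that analysis by one
double count and the Binomial Theorem. The new proof works whenever
$\Delta\ge5$ and $\beta\ge4\Delta/\log(\Delta/4)$. So it gives every case of
their theorem, and it also shows that lists of size $(1+o(1))\Delta$ suffice.
The same idea yields their theorem for pairs of a graph and a hypergraph of
large rank.
\end{abstract}

\section{Introduction}

Conflict-free coloring goes back to work of Even, Lotker, Ron, and
Smorodinsky~\cite{ELRS} on assigning frequencies to base stations. Given a set
$X$ of colored vertices, call a vertex of $X$ \Emph{solitary} in $X$ if no other
vertex of $X$ has its color. A coloring of a hypergraph is \emph{conflict-free}
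if each edge has a solitary vertex. Following Fabrici, Lu\v{z}ar,
Rindo\v{s}ov\'{a}, and Sot\'{a}k~\cite{FLRS}, a coloring of a graph $G$ is
\emph{proper conflict-free} if adjacent vertices get distinct colors and each
nonempty open neighborhood $N(u)$ has a solitary vertex. We write
\Emph{$\chipcf(G)$} for the least number of colors in such a coloring, and
$\Delta(G)$ for the maximum degree of $G$. Much of the work on this parameter
concerns a conjecture of Caro, Petru\v{s}evski, and \v{S}krekovski.

\begin{conj}[\cite{CPS}]\label{conj}
If $G$ is connected and $\Delta(G)\ge3$, then $\chipcf(G)\le\Delta(G)+1$.
\end{conj}

Our subject is the list version of this problem. For a real number $a$, an
\Emph{$a$-assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of at least
$a$ colors, and an \emph{$L$-coloring} picks for each $v$ a color from $L(v)$.
The main theorem of Cranston and Liu is as follows.

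\begin{theorem}[{\cite[Theorem 2]{CL}}]\label{CL-thm}
Let $\Delta$ be an integer and $\beta\le\Delta$ be a real number such that one
of the following holds:
\begin{enumerate}
\item[(a)] $\Delta\ge6.5\cdot10^7$ and $\beta\ge0.6550826\Delta$,
\item[(b)] $\Delta\ge4000$ and $\beta\ge2\Delta/3$, or
\item[(c)] $\Delta\ge750$ and $\beta\ge0.8\Delta$.
\end{enumerate}
Then every graph $G$ with $\Delta(G)\le\Delta$ has at least $\beta^{|V(G)|}$
proper conflict-free $L$-colorings for each
$\lceil\Delta+\beta+\sqrt{\Delta}\rceil$-assignment $L$.
\end{theorem}

For ordinary coloring, better bounds are now known. Liu and Reed~\cite{LR}
proved that $\chipcf(G)\le\Delta+O(\Delta^{2/3}\log\Delta)$, and Chuet, Dai,
Ouyang, and Pirot~\cite{CDOP} reduced this to
$\Delta+O(\log\Delta)$.\footnote{All logarithms are natural. Graphs are finite
and simple, and edges of hypergraphs are nonempty.} Both proofs use disjoint
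sets of colors in different stages, and neither gives Theorem~\ref{CL-thm}.
Recent work on lists, such as~\cite{KSX,LYS}, treats sparse graphs and graphs of
small degree. We know of no earlier proof of Theorem~\ref{CL-thm} other than that
of Cranston and Liu. Here we give a short, self-contained proof of a stronger
statement.

\begin{theorem}\label{main}
Let $\Delta\ge5$ be an integer and let $\beta\ge4\Delta/\log(\Delta/4)$. Then
every graph $G$ with $\Delta(G)\le\Delta$ has at least $\beta^{|V(G)|}$ proper
conflict-free $L$-colorings for each $(\Delta+\beta+\sqrt{\Delta})$-assignment
$L$.
\end{theorem}

Theorem~\ref{main} contains all three cases of Theorem~\ref{CL-thm}. It also
shows that lists of size $\Delta+O(\Delta/\log\Delta)$ suffice, so the list
version of Conjecture~\ref{conj} holds asymptotically. To our knowledge this is
new. The leading term is optimal, since $K_{\Delta+1}$ needs $\Delta+1$ colors.

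We keep the induction of Cranston and Liu, which is an instance of the counting
method of Rosenfeld~\cite{rosenfeld}, as developed by Wanless and
Wood~\cite{WW}. Its one hard step is to bound the number of colorings in which a
given neighborhood, of size $d$, has no solitary vertex. Cranston and Liu
uncolor all but one vertex of \emph{every} color class of that neighborhood, and
they record the partition into classes. This leads to the sum
$\sum_iS_2(d,i)\beta^{i-d+1}$, where $S_2(d,i)$ counts the partitions of a
$d$-set into $i$ parts of size at least 2. Estimating this sum takes a section
and most of an appendix in~\cite{CL}. It involves several ranges of $d$ and $i$,
a probabilistic lemma, and two maximizations by computer.

Our new idea is to shrink at most \emph{two} color classes to single vertices.
Before this step no vertex is solitary, so after it the surviving vertices of
these classes are the only solitary ones. Thus we can read them off from the
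coloring that remains, and no partition needs to be recorded. Each uncolored
vertex has at most two possible colors, and the resulting sum is a binomial
expansion.

The idea extends to the more general setting of~\cite{CL}. For a graph $G$ and a
hypergraph $\Hy$ on the same vertex set, a \emph{proper conflict-free coloring
of $(G,\Hy)$} is one that is proper on $G$ and conflict-free on $\Hy$. We write
$d_G(v)$ and $d_\Hy(v)$ for the numbers of edges of $G$ and of $\Hy$ that
contain $v$.

\begin{theorem}\label{hyper}
Let $G$ be a graph, let $\Hy$ be a hypergraph on $V(G)$, and let $\beta>0$. For
each $f\in E(\Hy)$, let
$$
c(f):=\min_{k\in\{1,\ldots,\lceil|f|/2\rceil\}}
\beta\left(\frac{8k\,e^{2|f|/\beta}}{\beta}\right)^{k}.
$$
If $|L(v)|\ge d_G(v)+\beta+\sum_{f\in E(\Hy),f\ni v}c(f)$ for each vertex $v$,
then $(G,\Hy)$ has at least $\beta^{|V(G)|}$ proper conflict-free $L$-colorings.
\end{theorem}

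From this we recover the other result that rests on the long estimates
in~\cite{CL}. It is Theorem~4 of that paper, where it is proved for
$R\ge e^{3.1\cdot10^8}$ and $\beta\ge0.6550826R$.

\begin{cor}\label{hyper-cor}
Let $R\ge e^{200}$ and $0.65R\le\beta\le R$. Let $G$ be a graph and $\Hy$ be a
hypergraph on $V(G)$ with $3\le|f|\le R$ for each $f\in E(\Hy)$. For each vertex
$v$ with $d_\Hy(v)>0$, let $m(v):=\min_{f\ni v}\lceil|f|/2\rceil$ and
$$
b(v):=\max\left\{2\beta^{1-m(v)}(\log R)^{2m(v)},\
(1-10^{-8})^{(\log R)^2}\right\};
$$
for each other vertex, let $b(v):=0$. If
$a\ge\Delta(G)+\beta+\max_vd_\Hy(v)b(v)$, then $(G,\Hy)$ has at least
$\beta^{|V(G)|}$ proper conflict-free $L$-colorings for each $a$-assignment $L$.
\end{cor}

Section~\ref{graph-sec} contains the whole proof of Theorems~\ref{CL-thm}
and~\ref{main}. Section~\ref{hyper-sec} gives the extension to hypergraphs. We
do not revisit the results of~\cite{CL} on bounded rank or fractional coloring.

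\section{Proof of Theorems~\ref{CL-thm} and~\ref{main}}\label{graph-sec}

Throughout this section, fix $\Delta$, $\beta$, $G$, and $L$ as in
Theorem~\ref{main}. Degrees and neighborhoods are always taken in $G$. The lower
bound on $\beta$ is used only in the following estimate.

\begin{lem}\label{estimate}
If $3\le d\le\Delta$, then
$2\left((1+2/\beta)^{d-1}-1\right)\le(d-2)/\sqrt{\Delta}$.
\end{lem}

\begin{proof}
The left side is convex in $d$ and the right side is linear, so we need only
check $d=\Delta$ and $d=3$. The hypothesis on $\beta$ says that
$2e^{2\Delta/\beta}\le\sqrt{\Delta}$. So for $d=\Delta$ the left side is at most
$\sqrt{\Delta}-2\le(\Delta-2)/\sqrt{\Delta}$. Since $e^x\ge ex$ for all $x$, the
hypothesis also gives $\beta\ge4e\sqrt{\Delta}>9\sqrt{\Delta}$. So for $d=3$ the
left side is $8/\beta+8/\beta^2\le9/\beta\le1/\sqrt{\Delta}$.
\end{proof}

We work with the same partial colorings as~\cite{CL}. For $Z\subseteq V(G)$, an
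$L$-coloring of $G[Z]$ is \Emph{good} if it is proper and $N(u)$ has a solitary
vertex for each $u\in V(G)$ with $\emptyset\ne N(u)\subseteq Z$. Every
restriction of a good coloring is good. Let \Emph{$P(Z)$} be the number of good
colorings of $G[Z]$. So $P(\emptyset)=1$, and our goal is
$P(V(G))\ge\beta^{|V(G)|}$. We write $Z-v$ for $Z\setminus\{v\}$. Here is the
key lemma.

\begin{lem}\label{key}
If every vertex of $Z$ has degree at least 3, then $P(Z)\ge\beta P(Z-v)$ for
each $v\in Z$.
\end{lem}

\begin{proof}
We use induction on $|Z|$. Fix $v\in Z$, and let $p:=P(Z-v)$.\aside{$p$} If
$v\in T\subseteq Z$, then $|T|-1$ applications of the induction hypothesis give
\begin{align}
P(Z\setminus T)\le\beta^{1-|T|}p.\label{ind}
\end{align}
(When $|Z|=1$ no application is needed, so the argument includes the base case.)

An \emph{extension} is an $L$-coloring of $G[Z]$ whose restriction to $Z-v$ is
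good. There are $|L(v)|p$ extensions. If an extension is not good, then some
neighbor $u$ of $v$ \Emph{spoils} it, meaning that
\begin{itemize}
\item[(i)] $u\in Z$ and $u$ has the same color as $v$, or
\item[(ii)] $N(u)\subseteq Z$ and $N(u)$ has no solitary vertex.
\end{itemize}
We show that each neighbor $u$ spoils at most $(1+1/\sqrt{\Delta})p$ extensions.
This suffices, since then $P(Z)\ge(|L(v)|-\Delta-\sqrt{\Delta})p\ge\beta p$.

Let $f:=N(u)$ and $d:=|f|$.\aside{$f$, $d$} If $d\le2$, then $u\notin Z$, so (i)
is impossible; and (ii) requires that $d=2$ and that $v$ repeat the color of the
other vertex of $f$. So $u$ spoils at most $p$ extensions. Now let $d\ge3$. At
most $p$ extensions satisfy (i). Let $B$ be the set of extensions that
satisfy~(ii). It remains to show that $|B|\le p/\sqrt{\Delta}$, and we may
assume that $f\subseteq Z$.

For each $\vph\in B$, fix a vertex $x_\vph\in f-v$ with $\vph(x_\vph)=\vph(v)$.
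We count the pairs $(\vph,y)$ with $\vph\in B$ and
$y\in f\setminus\{v,x_\vph\}$; there are exactly $(d-2)|B|$ of them. Given such
a pair, let\aside{$S$, $T$}
$$
S:=\begin{cases}
\{y\}&\text{if }\vph(y)=\vph(v),\\
\{x_\vph,y\}&\text{otherwise,}
\end{cases}
\qquad\text{and}\qquad
T:=\{w\in f\setminus S:\vph(w)\in\vph(S)\}.
$$
Then $v\in T$. Also $|T|\ge2$, because $T$ contains $x_\vph$ in the first case,
and it contains a vertex colored $\vph(y)$ in the second. Let $\psi$ be the
restriction of $\vph$ to $Z\setminus T$. Since $v\in T$, the coloring $\psi$ is
good.

Uncoloring $T$ shrinks each color class of $f$ that meets $S$ to a single
vertex, and it leaves intact the other classes, which have size at least 2. So
\emph{$S$ is exactly the set of solitary vertices of $f\setminus T$ under
$\psi$}. In particular, $T$ and $\psi$ determine $S$. Under $\vph$, each vertex
of $T$ has one of the at most two colors in $\psi(S)$. Finally, $\vph$ and $S$
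determine $y$, as the only vertex of $S\setminus\{x_\vph\}$. Hence each
$(T,\psi)$ arises from at most $2^{|T|}$ pairs $(\vph,y)$. By~\eqref{ind} and
the Binomial Theorem,
$$
(d-2)|B|\le\sum_{\substack{T:\,v\in T\subseteq f\\|T|\ge2}}
2^{|T|}P(Z\setminus T)
\le2p\sum_{j=1}^{d-1}\binom{d-1}{j}\left(\frac2\beta\right)^{j}
=2p\left(\left(1+\frac2\beta\right)^{d-1}-1\right).
$$
Now Lemma~\ref{estimate} gives $|B|\le p/\sqrt{\Delta}$.
\end{proof}

We color the vertices of degree at most 2 last. Vertices of small degree are
postponed for the same reason by Dai, Ouyang, and Pirot~\cite{DOP} and
in~\cite{CDOP}. The count of forbidden colors below is taken from~\cite{CL}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U$ be the set of vertices of degree at least 3. Lemma~\ref{key} gives
$P(U)\ge\beta^{|U|}$. We add the other vertices one at a time, so it suffices to
show that if $v\in Z\subseteq V(G)$ and $v$ has degree at most 2, then each good
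coloring of $G[Z-v]$ extends to at least $\beta$ good colorings of $G[Z]$.

For each neighbor $u$ of $v$, forbid at $v$ the color of $u$, if it has one. If
$N(u)\subseteq Z$, then forbid further colors as follows. If $N(u)-v$ has a
solitary vertex, then forbid the color of one such vertex, which thus stays
solitary in $N(u)$. Otherwise, at most $(\Delta-1)/2$ colors appear on $N(u)-v$;
forbid them all, so that $v$ becomes solitary in $N(u)$. In total we forbid at
most $2(1+(\Delta-1)/2)=\Delta+1$ colors. At least $\beta$ colors of $L(v)$
remain, and each gives a good coloring of $G[Z]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CL-thm}]
If $\Delta\ge750$, then $\Delta/4>e^5$, so $4/\log(\Delta/4)<0.8$. If
$\Delta\ge4000$, then $\Delta/4>e^{6.25}$, so $4/\log(\Delta/4)<0.64$. Thus
Theorem~\ref{main} applies in each of the cases (a), (b), and (c).
\end{proof}

\section{Proof of Theorem~\ref{hyper} and Corollary~\ref{hyper-cor}}
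\label{hyper-sec}

A vertex may lie in very many edges of $\Hy$, so we now need a bound that
improves for larger edges. To get it, we shrink enough color classes to uncolor
at least $k$ vertices. As in Pach and Tardos~\cite{PT}, the relevant edge size
is $2k-1$.

\begin{proof}[Proof of Theorem~\ref{hyper}]
Now call an $L$-coloring of $G[Z]$ \emph{good} if it is proper and each edge of
$\Hy$ contained in $Z$ has a solitary vertex. Let $P(Z)$ count the good
colorings. It suffices to prove, by induction on $|Z|$, that
$P(Z)\ge\beta P(Z-v)$ whenever $v\in Z\subseteq V(G)$. Define $p$ and extensions
as in the proof of Lemma~\ref{key}; again the induction hypothesis
gives~\eqref{ind}. For each $f\in E(\Hy)$ with $v\in f\subseteq Z$, let
\Emph{$B_f$} be the set of extensions in which $f$ has no solitary vertex. Of
the $|L(v)|p$ extensions, at most $d_G(v)p$ are improper, and each of the others
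is good or lies in some $B_f$. So it suffices to show that $|B_f|\le c(f)p$.

Fix an integer $k$ with $1\le k\le\lceil|f|/2\rceil$, and fix a set
$M\subseteq f$\aside{$k$, $M$} of size $2k-1$ that contains $v$. Let
$\vph\in B_f$. From each color class $C$ of $f$ that meets $M$, choose one
vertex other than $v$, and choose it outside $M$ if possible. Let $S$ be the set
of chosen vertices, and let $T$ consist of all other vertices of these classes.
So $v\in T$ and $|S|<2k$. Each such class $C$ has size at least 2, so $T$
contains at least half of $C\cap M$. Hence $|T\cap M|\ge k$.

As before, $S$ is the set of solitary vertices of $f\setminus T$. So given $T$
and the restriction of $\vph$ to $Z\setminus T$, which is good, there are at
most $(2k)^{|T|}$ possibilities for $\vph$. Each possible $T$ is a disjoint
union of a $k$-element subset of $M$ and a subset of $f$. Thus~\eqref{ind} gives
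$$
|B_f|\le\beta p\sum_T\left(\frac{2k}\beta\right)^{|T|}
\le\beta p\binom{2k-1}{k}\left(\frac{2k}\beta\right)^k
\left(1+\frac{2k}\beta\right)^{|f|}
\le\beta p\left(\frac{8k\,e^{2|f|/\beta}}{\beta}\right)^k.
$$
Minimizing over $k$ gives $|B_f|\le c(f)p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hyper-cor}]
By Theorem~\ref{hyper}, it suffices to show that $c(f)\le b(v)$ whenever
$v\in f\in E(\Hy)$. Let $\ell:=\log R$. Since
$8e^{2|f|/\beta}\le8e^{2/0.65}<200\le\ell$, we have
$c(f)\le\beta(\ell^2/\beta)^k$ for every positive integer
$k\le\min\{m(v),\ell\}$. If $m(v)\le\ell$, then $k:=m(v)$ gives
$c(f)\le\beta^{1-m(v)}\ell^{2m(v)}\le b(v)$. Otherwise, take
$k:=\lfloor\ell\rfloor$. Since $\beta\le e^\ell$ and
$\ell^2/\beta\le e^{-\ell/2}$, we get
$c(f)\le e^{\ell-\ell(\ell-1)/2}\le e^{-\ell^2/4}\le(1-10^{-8})^{\ell^2}\le b(v)$.
\end{proof}

\end{document}
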